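\documentclass[11pt,a4paper]{article}

\usepackage{a4wide,url}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\widetilde{\mathcal{O}}}
\newcommand{\G}{\widehat{G}}
\newcommand{\HH}{\widehat{H}}
\newcommand{\Sep}{\textsc{$2$-Cells-Separation}}

\begin{document}
\pagestyle{plain}

\title{Minimum cell separation in near-quadratic time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given $n$ weighted obstacles in the plane and two points $a$ and $b$, we look for a lightest set of obstacles that blocks every path from $a$ to $b$. We prove the following.
\begin{itemize}
\setlength{\itemsep}{-\parsep}
\item[(i)] For line segments with $k$ intersecting pairs, the problem can be solved deterministically in $\Oh(n\log n+n\sqrt{k}\log^3 n)$ time. The previous bounds were $\Oh(nk+n^2\log n)$ and $\Ot(n^{7/3})$.
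\item[(ii)] For connected curved obstacles of constant complexity, it can be solved deterministically in $\Ot(n^2)$ time.
\item[(iii)] For each density $k=n^\alpha$, $1\le\alpha\le 2$, a polynomial improvement on $n\sqrt k$ would give a polynomial improvement on the textbook algorithm for minimum-weight directed cycles, at a corresponding density.
\end{itemize}
The main tool is an $\Oh(n\log^3 n)$-time algorithm for a shortest path between two given vertices of a vertex-weighted segment intersection graph.
\end{abstract}

\section{Introduction}

This paper concerns the time needed to find a cheapest barrier in an arrangement of segments. The input is a set $S$ of $n$ segments in $\Reals^2$, a weight $w(s)\ge0$ for each of them, and two points $a,b$ outside their union. A subset of $S$ \emph{separates} $a$ and $b$ if its union meets every $a$-$b$ path. The weighted \Sep{} problem asks for a separating subset of minimum total weight. If each segment is watched by a sensor, this is the cheapest way to detect all traffic between $a$ and $b$.

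We write $k$ for the number of intersecting pairs of segments. Segments may overlap, share endpoints, or be concurrent. We work in the real RAM, and $\Ot$ hides polylogarithmic factors.

\medskip
\noindent
{\bf Our results.}
We solve weighted \Sep{} in $\Oh(n\log n+n\sqrt k\log^3n)$ time, which is always $\Oh(n^2\log^3n)$ (Theorem~\ref{thm:main}). Alt, Cabello, Giannopoulos and Knauer~\cite{ACGK11} obtained $\Oh(nk+n^2\log n)$. The best previous bound in terms of $n$ alone was $\Ot(n^{7/3})$, due to Spalding-Jamieson and Naredla~\cite{SN25}. For every $k$, we gain a factor of at least $n^{1/3}$ over both, up to logarithms.

The exponent $7/3$ arises from $n$ shortest-path computations of cost $\Ot(n^{4/3})$ each. However, each of them has a single target, so it may overlook any segment that the explored segments have already cut off from that target. We show that this freedom brings the cost down to $\Oh(n\log^3 n)$ (Theorem~\ref{thm:path}).

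A batched form of the method gives $\Ot(n^2)$ time for connected obstacles of constant complexity, such as polylines, ellipses or algebraic arcs (Theorem~\ref{thm:curves}). For these we do not obtain a bound sensitive to $k$.

Finally, we show that $n\sqrt k$ corresponds, over the whole range $n\le k\le n^2$, to the $\Ot(NE)$ bound for a minimum-weight cycle in a directed graph with $N$ vertices and $E$ edges (Theorem~\ref{thm:lower}). This is a reduction and not an unconditional lower bound. For sparse graphs, a polynomial improvement on $NE$ is a well-known problem~\cite{AR18} that to our knowledge remains open. For very dense graphs a small one was found recently~\cite{AV26}, so we do not claim optimality when $k$ is very close to $n$.

\medskip
\noindent
{\bf Related work.}
Cabello and Giannopoulos~\cite{CG16} gave a cubic algorithm for general curves. Spalding-Jamieson and Naredla~\cite{SN25}, building on Kumar et al.~\cite{KLSS21}, phrased the problem in a double cover of the punctured plane, and we use their formulation. For general curves in an oracle model they obtain $\Ot(n^{(3+\omega)/2})$ time with weights and $\Oh(n^\omega\log n)$ without, where $\omega$ is the exponent of matrix multiplication. They obtain near-quadratic time for axis-parallel segments and for unweighted disks. They also reduce closed walks of fixed length to separation; our reduction refines this idea by controlling the number of crossings.

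Lynch and Spalding-Jamieson~\cite{LS25} gave subquadratic approximation algorithms. They also showed that, under a hypothesis on detecting cycles of fixed length, no exact $\Oh(n^{2-\varepsilon})$-time algorithm exists even for unweighted segments. Under that hypothesis the exponent $2$ in Theorems~\ref{thm:main} and~\ref{thm:curves} is optimal.

Several of our ingredients are known. Connectivity was used to speed up red-blue intersection problems by Agarwal and Sharir~\cite{AS90} and by Basch, Guibas and Ramkumar~\cite{BGR03}. There both connected sets are given, whereas here one arrives online and the other is unknown. Our slabs form a hereditary segment tree~\cite{CEGS94}. Recursion on separators is standard for shortest cycles; see~\cite{Cha23,CY26} for segment intersection graphs. On its own it would give $\Ot((n+k)^{3/2})$ time here. The hitting sets in Section~\ref{sec:curves} follow Ullman and Yannakakis~\cite{UY91} and Zwick~\cite{Zwi02}.

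\section{Lifting the segments}\label{sec:lift}

This section recalls the reduction to shortest paths from~\cite{SN25}, in the form that we need. We assume that all segments have positive length and, after a rotation, that none is vertical.

The vertical lines through $a$ and $b$ divide the plane into at most three closed \emph{strips}. The \emph{cut} is the set of points lying on exactly one of the two downward rays from $a$ and $b$. A \emph{lift} of a segment $s$ assigns a bit to each strip that $s$ meets, in such a way that the bits of two consecutive strips differ exactly when $s$ meets their common boundary in a point of the cut. Each segment has two lifts, $v$ and its complement $\bar v$, and both inherit its weight.

The graph $\G=\G(S)$ has the $2n$ lifts as vertices. Lifts of distinct segments $s,t$ are adjacent if some strip contains a point of $s\cap t$ and receives the same bit from both. The map $v\mapsto\bar v$ is an automorphism. The \emph{cost} of a walk $u_0u_1\cdots u_h$ is $w(u_1)+\dots+w(u_h)$. The walk is \emph{odd} if $u_h=\bar u_0$.

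\begin{lemma}\label{le:odd}
A set $S'\subseteq S$ separates $a$ and $b$ if and only if $\G(S')$ contains an odd walk.
\end{lemma}
\begin{proof}
Take two copies of each strip, one for each bit, with $a$ and $b$ removed. Glue consecutive strips, exchanging the copies along the cut. This gives a double cover of $\Reals^2\setminus\{a,b\}$. The lifts of a segment are the two components of its preimage, and $\G$ is their intersection graph. A closed curve fails to lift to a closed curve exactly when its winding numbers around $a$ and $b$ have odd sum.

An odd walk therefore gives a closed curve in $\bigcup S'$ with different winding numbers around $a$ and $b$, and such a curve separates them. Conversely, if $a$ and $b$ lie in different faces of the plane graph $\bigcup S'$, then some cycle of this graph encloses exactly one of them. Lifting that cycle gives an odd walk.
\end{proof}

In particular, the segments of an odd walk form a solution whose weight is at most the cost of the walk.

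\begin{lemma}\label{le:rotate}
Let $S^*$ be an inclusion-minimal separating set. Every vertex of $\G(S^*)$ is the start of an odd walk in $\G(S^*)$ that uses all segments of $S^*$ and has cost $w(S^*)$.
\end{lemma}
\begin{proof}
Let $u_0\cdots u_h$ be an odd walk in $\G(S^*)$ with the fewest edges, and let $1\le i<j\le h$. If $u_j=u_i$ we could skip the part between them, and if $u_j=\bar u_i$ we could keep only that part. Hence $u_1,\dots,u_h$ are lifts of distinct segments. By Lemma~\ref{le:odd} and minimality, these are all the segments of $S^*$. The required walks are the \emph{rotations} $u_i\cdots u_h\bar u_1\cdots\bar u_i$ and their complements.
\end{proof}

\section{Connecting two segments}\label{sec:path}

Fix distinct vertices $o$ and $z$ of $\G$. In this section we find a cheapest $o$-$z$ path without constructing the edges of $\G$.

An \emph{exploration} is a sequence $v_1=o,v_2,\dots$ of distinct vertices in which each $v_i$ with $i>1$ comes with an earlier neighbour, its \emph{parent}. We design a procedure that reads an exploration one vertex at a time. In step $i$ it receives $v_i$ and returns a list $R_i$ of neighbours of $v_i$. The list may be incomplete, but it will satisfy the following guarantee.
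\begin{itemize}
\item[$(*)$] Let $Y$ be any connected set of vertices with $z\in Y$ and $o\notin Y$. If $v_i$ is the first vertex of the exploration that has a neighbour in $Y$, then $R_i$ contains a vertex of $Y$.
\end{itemize}
The set $Y$ is not known to the procedure. In our applications it is the unexplored end of an optimal path.

\subsection{The algorithm}\label{sec:algorithm}

The vertical lines through $a$, $b$ and all segment endpoints bound $\Oh(n)$ closed \emph{elementary slabs}. The lines through $a$, $b$ and the left endpoints of the segments of $o$ and $z$ split these into at most five groups. On each group we build a balanced binary tree. Each node represents a closed \emph{slab}, the union of its leaves. A slab is contained in one strip and is bounded by two vertical \emph{walls}.

A \emph{room} $\sigma$ is a slab together with a bit. A vertex $v$ \emph{visits} $\sigma$ if its segment meets the slab and $v$ assigns this bit to the strip containing the slab. The part of the segment in the slab is the \emph{piece} of $v$. Let $M_\sigma$ be the set of visitors whose segments do not span the parent slab; at a root we take all visitors. Let $L_\sigma\subseteq M_\sigma$ consist of those that span the slab of $\sigma$.

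\begin{lemma}\label{le:rooms}
The rooms have the following properties.
\begin{itemize}
\setlength{\itemsep}{-\parsep}
\item[(a)] Two distinct visitors of a room whose pieces meet are adjacent.
\item[(b)] If $v$ visits $\sigma$ and its piece meets no wall, then $v\in M_\sigma\setminus\{o,z\}$, and every neighbour of $v$ visits $\sigma$ with a piece that meets the piece of $v$.
\item[(c)] For every edge of $\G$ there is a room $\sigma$ such that one end is in $L_\sigma$, the other end is in $M_\sigma$, and their pieces meet.
\item[(d)] Every vertex belongs to $\Oh(\log n)$ sets $M_\sigma$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) follows from the definition of $\G$. In (b) the whole segment of $v$ lies in the interior of the slab, and hence of the strip. This gives the claims, since the left endpoints of $o$ and $z$ are interior to no slab.

For (c), let $p$ be a common point that witnesses the edge. The two lifts agree on every strip containing $p$: if there are two such strips, either both lifts change their bit at $p$ or neither does. Take an elementary slab that contains $p$ and is spanned by one of the two segments. Its highest ancestor spanned by one of the two segments, with the common bit, is the required room.

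For (d), if $v\in M_\sigma$ and the slab is not a root, then the parent slab contains an endpoint of the segment of $v$. This happens for $\Oh(1)$ slabs of each depth.
\end{proof}

Within a room we identify a visitor with its piece. For two pieces $p,q$, at least one of which spans the slab, we write $p\prec q$ if $p$ is strictly below $q$ throughout their common $x$-range. Exactly one of $p\prec q$, $q\prec p$ and $p\cap q\ne\emptyset$ holds.

A \emph{bag} is a set of pieces that supports insertions and one of two kinds of query. A query with a piece $q$ \emph{extracts}, that is, returns and deletes, either all stored $t$ with $t\not\prec q$ or all stored $t$ with $q\not\prec t$.

For each room $\sigma$ with $L_\sigma\neq\emptyset$ and each of its walls $W$, we build a balanced binary tree $T_{\sigma,W}$. Its leaves are the elements of $L_\sigma$ sorted by height on $W$, with ties broken arbitrarily. Of two siblings, one is thus \emph{lower} and the other \emph{upper}. The root counts as lower and has no sibling. Each node $\mu$ has three bags. The bags $A^-_\mu$ and $A^+_\mu$ both start with the leaves of the subtree of $\mu$. The bag $B_\mu$ starts with all of $M_\sigma$ if $\mu$ is the root, and is empty otherwise.

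An explored vertex $v$ that visits $\sigma$ has an \emph{anchor} in $\sigma$. If its piece meets a wall, the anchor is a point where it does so. Otherwise it is the anchor of the parent of $v$. By Lemma~\ref{le:rooms}(b) this is well defined, and the anchor of $v_i$ is joined to the piece of $v_i$ by a connected union of pieces of vertices among $v_1,\dots,v_i$.

Step $i$ performs the following two operations in each room $\sigma$ with $v_i\in M_\sigma$ and $L_\sigma\ne\emptyset$.
\begin{itemize}
\item[(A)] Let $W$ be the wall containing the anchor of $v_i$. Partition the leaves of $T_{\sigma,W}$ that are at most as high as the anchor into $\Oh(\log n)$ subtrees. At the root $\mu$ of each, extract from $A^-_\mu$ all $t$ with $t\not\prec v_i$. Partition the remaining leaves likewise, and extract from the corresponding bags $A_\mu^+$ all $t$ with $v_i\not\prec t$.
\item[(B)] If $v_i\in L_\sigma$, then for both walls $W$ walk in $T_{\sigma,W}$ from the root to the leaf $v_i$. At a lower node $\mu$ extract from $B_\mu$ all $t$ with $v_i\not\prec t$, and at an upper node all $t$ with $t\not\prec v_i$. Insert each extracted $t$ into the $B$-bags of both children of $\mu$, unless $\mu$ is a leaf or $t$ was extracted earlier from the $B$-bag of the sibling of $\mu$.
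\end{itemize}
Whenever an extracted vertex $t\ne v_i$ has a piece that meets the piece of $v_i$, we add $t$ to $R_i$. By Lemma~\ref{le:rooms}(a), $R_i$ contains only neighbours of $v_i$.

\begin{lemma}\label{le:time}
For any exploration, the procedure makes $\Oh(n\log^2n)$ insertions and queries, and it takes $\Oh(n\log^3n)$ time in total.
\end{lemma}
\begin{proof}
Fix a tree $T_{\sigma,W}$. Each element of $M_\sigma$ causes $\Oh(\log n)$ queries and is stored in $\Oh(\log n)$ of the $A$-bags. It enters each $B$-bag at most once, and at most one of two siblings passes it on. It therefore enters at most two $B$-bags of each depth. By Lemma~\ref{le:rooms}(d) there are $\Oh(n\log^2n)$ insertions, queries and extractions overall.

A query on a $B$-bag is a spanning piece, and it asks for the stored pieces that have an endpoint in a closed halfplane. An $A$-bag stores spanning pieces, and a query asks for the supporting lines that pass weakly above (or weakly below) one of two points. By duality these are two halfplane queries. So it suffices to maintain a planar point set and repeatedly delete an extreme point, together with its piece, while that point lies in the query halfplane. Coinciding points are stored once, with a list of their owners. The structure of Brodal and Jacob~\cite{BJ02} supports insertions, deletions and extreme-point queries in $\Oh(\log n)$ amortized time.

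The trees and anchors take $\Oh(n\log^2n)$ time to compute. The sibling test in (B) takes constant time if the two copies of $t$ are linked when they are inserted.
\end{proof}

\subsection{Correctness}

We use one geometric fact: a connected subset of a slab that avoids a spanning piece lies strictly on one side of it.

\begin{lemma}\label{le:guarantee}
The lists $R_i$ satisfy $(*)$.
\end{lemma}
\begin{proof}
Let $Y$ and $v_i$ be as in $(*)$, and let $t\in Y$ be a neighbour of $v_i$. None of $v_1,\dots,v_i$ is in $Y$, because $v_1\notin Y$ and each of the others has an earlier neighbour. By Lemma~\ref{le:rooms}(a), in every room the pieces of $v_1,\dots,v_{i-1}$ are therefore disjoint from the pieces of the vertices of $Y$.

Let $\sigma$ be the room given by Lemma~\ref{le:rooms}(c) for the edge $v_it$. The two pieces meet there. Hence $t\in R_i$ provided that $t$ is in some bag of $\sigma$ that is queried in step $i$. We show this in each of the two possible cases.

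Suppose first that $t\in L_\sigma$ and $v_i\in M_\sigma$. Consider a step $j<i$ with $v_j\in M_\sigma$. The piece of $v_j$ is joined to its anchor by a connected set that avoids $t$, so both lie strictly on the same side of $t$. Thus $t\prec v_j$ if $t$ is at most as high as the anchor, and $v_j\prec t$ otherwise. In neither case does (A) extract $t$. At the start of step $i$, then, $t$ is still in all of its $A$-bags in $\sigma$, and one of them is queried.

Suppose now that $v_i\in L_\sigma$ and $t\in M_\sigma$. Follow a path in $Y$ from $t$ towards $z$, and stop at the first vertex whose piece meets a wall $W$ of $\sigma$. By Lemma~\ref{le:rooms}(b) such a vertex exists, and the pieces up to it form a connected set $K$. Let $e\in K\cap W$, and consider the $B$-bags of $T_{\sigma,W}$.

If $t$ is extracted at a lower node in a step $j<i$, then $t\prec v_j$, since the two pieces are disjoint. As $K$ avoids $v_j$, the point $e$ is strictly below $v_j$. Symmetrically, if $t$ is extracted at an upper node in a step $j'<i$, then $e$ is strictly above $v_{j'}$. These two nodes cannot be siblings, because then $v_j$ would be at most as high as $v_{j'}$ on $W$. Consequently, every extraction of $t$ at an internal node before step $i$ passes $t$ to both children. The leaf $v_i$ is not queried before step $i$. So at the start of step $i$ some node between the root and the leaf $v_i$, inclusive, has $t$ in its $B$-bag, and this bag is queried.
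\end{proof}

The guarantee is enough for Dijkstra's algorithm to label the target correctly, although other vertices may get labels that are too large, or none.

\begin{theorem}\label{thm:path}
Given two vertices $o,z$ of $\G$, one can find a cheapest $o$-$z$ path, or decide that there is none, in $\Oh(n\log^3n)$ time.
\end{theorem}
\begin{proof}
Start with the label $D(o)=0$. While there is a labelled vertex that is unexplored, let $v_i$ be one with the smallest label, and compute $R_i$. Give each unlabelled $t\in R_i$ the label $D(v_i)+w(t)$ and the parent $v_i$. The time bound follows from Lemma~\ref{le:time}. Each label is the cost of a path from $o$. The sequence $D(v_1),D(v_2),\dots$ is nondecreasing, so $D(t)\le D(v_i)+w(t)$ holds for every $t\in R_i$, including those labelled earlier.

Let $u_0\cdots u_h$ be a cheapest simple $o$-$z$ path, and let $d_j$ be the cost of $u_0\cdots u_j$. Take the largest $j$ such that $u_j$ receives a label of at most $d_j$. Suppose that $j<h$, and put $Y=\{u_{j+1},\dots,u_h\}$. The vertex $u_j$ is explored and has a neighbour in $Y$, so the first explored vertex $v_i$ with a neighbour in $Y$ has $D(v_i)\le d_j$. By $(*)$, $R_i$ contains some $u_l$ with $l>j$. Then
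\[
 D(u_l)~\le~ d_j+w(u_l)~\le~ d_l,
\]
contrary to the choice of $j$. Hence $j=h$ and $D(z)=d_h$.
\end{proof}

If $a$ and $b$ are placed to the left of all segments, $\G$ consists of two copies of the ordinary intersection graph.

\begin{corollary}
In the intersection graph of $n$ given segments with nonnegative vertex weights, a shortest path between two given vertices can be found in $\Oh(n\log^3n)$ time.
\end{corollary}

\section{Separating two cells}\label{sec:main}

Applying Theorem~\ref{thm:path} to the two lifts of every segment already solves \Sep{} in $\Oh(n^2\log^3n)$ time. To take advantage of a small $k$, we use a separator.

\begin{lemma}\label{le:separator}
In $\Oh((n+k)\log n)$ time one can list the intersecting pairs of $S$ and partition $S$ into $X,S_1,S_2$ so that $|X|=\Oh(\sqrt{n+k})$, $|S_1|,|S_2|\le 2n/3$, and no segment of $S_1$ meets a segment of $S_2$.
\end{lemma}
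\begin{proof}
We first remove degeneracies. Turn each segment into a \emph{cross} by prolonging it slightly at both ends and adding a short vertical bar centred at its original left endpoint. Crosses of disjoint segments are disjoint. Crosses of intersecting segments have a proper crossing; for collinear segments it is provided by a bar. Both properties survive a much smaller perturbation into general position. These changes can be made symbolically~\cite{EM90}.

The crosses now form a plane graph with $m=\Oh(n+k)$ vertices, each on at most two crosses. A plane sweep constructs it in $\Oh(m\log n)$ time. Give mass $1$ to the centre of each cross and mass $0$ to all other vertices. By the theorem of Lipton and Tarjan~\cite{LT79}, in $\Oh(m)$ time we find $\Oh(\sqrt m)$ vertices whose removal leaves two mutually nonadjacent parts of mass at most $2n/3$ each. Let $X$ consist of the segments whose crosses contain a removed vertex. Every other cross is connected and so lies within one part. This defines $S_1$ and $S_2$.
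\end{proof}

\begin{theorem}\label{thm:main}
Weighted \Sep{} for $n$ segments with $k$ intersecting pairs has a deterministic algorithm with running time $\Oh(n\log n+n\sqrt k\log^3 n)$.
\end{theorem}
\begin{proof}
Discard the segments that meet no other segment. This takes $\Oh((n+k)\log n)$ time, which is within the bound, and afterwards $n\le2k$.

Compute $X,S_1,S_2$ by Lemma~\ref{le:separator}. For each $r\in X$, find a cheapest path between the two lifts of $r$ by Theorem~\ref{thm:path}. Then recurse on $S_1$ and on $S_2$. Return the segments of the cheapest odd walk found, or report that there is no solution if none was found.

The output separates $a$ and $b$ by Lemma~\ref{le:odd}. Let $S^*$ be an optimal solution that is inclusion-minimal. If $S^*$ meets $X$, then by Lemma~\ref{le:rotate} we find an odd walk of cost at most $w(S^*)$. Otherwise $S^*$, whose union is connected by the same lemma, is contained in $S_1$ or in $S_2$, and optimality follows by induction.

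A subproblem with $n_j$ segments and $k_j$ intersecting pairs takes $\Oh(n_j\sqrt{n_j+k_j}\log^3n)$ time, excluding recursive calls. The subproblems of depth $d$ are disjoint and have $n_j\le(2/3)^dn$. For them, the Cauchy--Schwarz inequality gives
\[
 \sum_j n_j\sqrt{n_j+k_j}~\le~(2/3)^{d/2}\sqrt n\,\sum_j\sqrt{n_j}\sqrt{n_j+k_j}~\le~(2/3)^{d/2}\,n\sqrt{n+k}.
\]
Summing over $d$ and using $n\le 2k$ proves the bound.
\end{proof}

\section{Separating with curved obstacles}\label{sec:curves}

An \emph{arc} is the graph of a continuous function on a compact interval of positive length. Fix a constant $c$. We say that a family of obstacles has \emph{constant complexity} if each obstacle is a connected union of at most $c$ arcs avoiding $a$ and $b$, and the intersection of any two arcs has at most $c$ components. We assume that constant time suffices to compute these components, to compare an arc with a point, and to compare two arcs at a given abscissa or immediately to its right.

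The graph $\G$ of the arcs and the procedure of Section~\ref{sec:algorithm} are defined as before. Lemmas~\ref{le:odd}, \ref{le:rooms} and~\ref{le:guarantee}, and the count of operations in Lemma~\ref{le:time}, hold with the same proofs. Straightness was used only to implement the bags. For arcs we can do this when the operations are known in advance.

\begin{lemma}\label{le:batch}
Given a sequence of $m$ insertions and queries on a bag of pieces of arcs, one can determine in $\Ot(m)$ time which query, if any, extracts each inserted piece.
\end{lemma}
\begin{proof}
By symmetry, suppose that a query $q$ extracts $t$ when $q\not\prec t$. We then say that they \emph{conflict}. Consider first the static problem: given sets $I$ and $Q$ of total size $m$, mark the pieces of $I$ that conflict with some query of $Q$.

We sweep from left to right with two kinetic tournaments~\cite{BGH99}. A piece is active while the sweep line meets it, until it is marked. A balanced tree on $I$ stores at each node its \emph{winner}, the lowest active piece of its subtree just to the right of the sweep line, with ties broken by index. A second tree does the same for the highest active piece of $Q$. The events are the endpoints of the pieces and, for the winners of two siblings or of the two roots, the next endpoint of a component of their intersection.

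All events at one abscissa $x$ are handled together. By continuity, the old winners are valid for comparisons at $x$ itself. We activate the pieces that start at $x$. While the lowest active piece of $I$ is not strictly above the highest active piece of $Q$ at $x$, we mark and deactivate it. We then deactivate the pieces that end at $x$. Finally, we recompute the winners and events on the paths from all affected nodes to the roots. Between events no winner changes and the two root winners do not meet, so no conflict is missed.

The successive winners of a node with $m'$ leaves trace the envelope of $m'$ possibly truncated arcs. They form a Davenport--Schinzel sequence of constant order, whose length is $\Ot(m')$~\cite{SA95}. Each pair of winners causes $\Oh(1)$ events. Hence there are $\Ot(m)$ events, each handled in polylogarithmic time.

For the original problem, build a balanced tree on the queries in chronological order. The queries that follow the insertion of $t$ form $\Oh(\log m)$ subtrees; assign $t$ to each of them. Solving the static problem for every subtree gives, for each $t$, the earliest of its subtrees that contains a conflict. Now move all pieces down, one level at a time. A piece goes to the earlier child if it has a conflict there, and to the later child otherwise. It ends at the query that extracts it. The static problems have total size $\Oh(m\log m)$.
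\end{proof}

An obstacle that separates $a$ and $b$ by itself is recognized in constant time by Lemma~\ref{le:odd}. We record it as a candidate solution and remove it. For any other obstacle, the lifts of its arcs induce two complementary connected subgraphs of $\G$, which we call the lifts of the obstacle. Contracting all of them gives a graph $\HH$ with at most $2n$ vertices, each carrying the weight of its obstacle. Lemmas~\ref{le:odd} and~\ref{le:rotate} carry over to $\HH$.

\begin{lemma}\label{le:offline}
Given $o$, $z$ and an entire exploration of $\HH$, lists of neighbours satisfying $(*)$ can be computed in $\Ot(n)$ time.
\end{lemma}
\begin{proof}
Replace each $v_i$ by its lifted arcs, ordered so that the result is an exploration of $\G$. Take any arc of $z$ as the target. The exploration determines all anchors, all queries and all insertions into $A$-bags. The insertions into a non-root $B$-bag are determined by the extractions at its parent and at the sibling of its parent. We can therefore simulate the procedure by applying Lemma~\ref{le:batch} to all bags in order of depth. This takes $\Ot(n)$ time.

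Let $R_i$ consist of the vertices of $\HH$, other than $v_i$, that contain an arc reported for an arc of $v_i$. If $Y$ and $v_i$ are as in $(*)$, then the arcs of $Y$ form a connected set in $\G$, and the first explored arc with a neighbour in this set belongs to $v_i$. Lemma~\ref{le:guarantee} gives $R_i\cap Y\neq\emptyset$.
\end{proof}

Dijkstra's algorithm does not know its exploration in advance, so we use rounds of the Bellman--Ford algorithm instead. The longer the optimal walk, the fewer starting points we will need.

\begin{theorem}\label{thm:curves}
Among $n$ weighted obstacles of constant complexity, a minimum-weight subset separating $a$ and $b$ can be found deterministically in $\Ot(n^2)$ time.
\end{theorem}
\begin{proof}
Replace the weight of each vertex $v$ of $\HH$ by the pair $w'(v)=(w(v),1)$. Pairs are added coordinatewise and compared lexicographically, so all weights are now positive. Assume that $\HH$ has an odd walk, since otherwise only the recorded candidates matter. Call the cheapest odd walks \emph{optimal}, and call an obstacle \emph{good} if it occurs on one of them. By Lemmas~\ref{le:odd} and~\ref{le:rotate} it suffices to find an optimal walk.

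All optimal walks have the same number $h$ of edges. As in the proof of Lemma~\ref{le:rotate}, an optimal walk repeats no obstacle except at its two ends, so $h\le n$. By rotation, each lift of a good obstacle starts an optimal walk.

A \emph{search} from an obstacle $r$ works as follows. Let $o,z$ be the lifts of $r$. Each vertex holds at most one walk from $o$ to itself, and initially only $o$ holds one, the trivial walk. In a \emph{round}, we sort the vertices holding a walk by the cost of that walk. Held costs never increase and weights are positive, so the penultimate vertex of each held walk precedes its last vertex. The sorted list is thus an exploration, and we apply Lemma~\ref{le:offline} to it. Each $t\in R_i$ is offered the walk that $v_i$ held at the start of the round, extended by $t$. Each vertex keeps the cheapest walk it has seen. A walk is stored as a pointer to its prefix, so a round takes $\Ot(n)$ time.

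Let $u_0\cdots u_h$ be an optimal walk with $u_0=o$, and let $d_j$ be the cost of $u_0\cdots u_j$. No $o$-$u_j$ walk costs less than $d_j$. We claim that, from round $j$ on, $u_j$ holds a walk of cost $d_j$. This is clear for $j=0$. If it holds for some $j<h$, apply $(*)$ in round $j+1$ to $Y=\{u_{j+1},\dots,u_h\}$. Some $u_l$ with $l>j$ is offered a walk of cost at most $d_j+w'(u_l)$. For $l>j+1$ this would be less than $d_l$. So $l=j+1$, which proves the claim.

The algorithm has phases $\ell=1,2,4,\dots$, up to the first $\ell\ge n$. Phase $\ell$ runs a search of $\ell$ rounds from each obstacle of a set $X_\ell$ and records the odd walks found. The set $X_1$ contains all obstacles. At the end of the searches, collect the held walks that have $\ell$ edges and use $\ell+1$ distinct obstacles. There are at most $2n|X_\ell|$ of them. Form $X_{2\ell}$ by repeatedly taking an obstacle that lies on the largest number of collected walks not yet hit. Each choice hits at least a fraction $\ell/n$ of these, so $|X_{2\ell}|=\Oh((n/\ell)\log n)$. A phase, including this greedy selection, takes $\Ot(|X_\ell|\,\ell n)=\Ot(n^2)$ time.

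Suppose that $X_\ell$ contains a good obstacle, as $X_1$ does, and consider the search from it. If $\ell\ge h$, the claim shows that it finds an optimal walk. If $\ell<h$, the walk held by $u_\ell$ has cost $d_\ell$, and so it is the prefix with $\ell$ edges of an optimal walk. It is therefore collected, and all its obstacles are good. Hence $X_{2\ell}$ contains a good obstacle. By induction, some phase finds an optimal walk.
\end{proof}

\section{Encoding directed cycles}\label{sec:lower}

We now show where the expression $n\sqrt k$ comes from. Let $F$ be a directed graph on $\{1,\dots,N\}$ with $E$ edges, no parallel edges, and edge weights $c_{ij}\ge0$. Given $\ell\ge1$, we encode its closed walks with $\ell$ edges. The idea is to draw the adjacency matrix of $F$ as a grid, spending segments only on the entries that are present.

For each edge $(i,j)$ define the points
\[
 x_{ij}=\bigl(4(N+i-j),\,4i\bigr),\qquad p_{ij}=x_{ij}-(1,0),\qquad q_{ij}=x_{ij}+(1,1).
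\]
A \emph{block} consists of the following segments.
\begin{itemize}
\setlength{\itemsep}{-\parsep}
\item For each $i$ with an outgoing edge, \emph{wire} $i$ runs horizontally from $(0,4i)$ to the rightmost point $p_{ij}$. It is subdivided at all the points $p_{ij}$.
\item For each $j$ with an incoming edge, \emph{rail} $j$ runs along the line $x=y+4(N-j)$ from the leftmost point $q_{ij}$ to $(8N,4(N+j))$. It is subdivided at all the points $q_{ij}$. A \emph{link} joins its right end to $(8N+1,4j)$.
\item For each edge $(i,j)$, a \emph{switch} joins $p_{ij}$ to $q_{ij}$.
\end{itemize}
A \emph{chain} is a sequence of segments in which the right endpoint of each is the left endpoint of the next. The chains crossing a block correspond to the edges of $F$. The chain of $(i,j)$ goes from $(0,4i)$ along wire $i$, the switch of $(i,j)$, rail $j$ and its link to $(8N+1,4j)$.

Place $\ell$ horizontal translates of the block side by side, so that they occupy $0\le x\le \Delta$ with $\Delta=\ell(8N+1)$. For each $i$ add a \emph{track} of five segments through the points
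\[
 (\Delta,4i),\quad(\Delta+i,4i),\quad(\Delta+i,-i),\quad(-i,-i),\quad(-i,4i),\quad(0,4i).
\]
The tracks are pairwise disjoint and meet the blocks only at their ends. Put $a=(0,0)$, $b=(0,9N)$ and $\Lambda=1+\ell\max c_{ij}$. Tracks have weight $0$. A segment of a block has weight $\Lambda$ times the length of its $x$-projection, plus $c_{ij}$ if it is the switch of $(i,j)$.

There are $\Oh(\ell(N+E))$ segments, and each endpoint lies on $\Oh(1)$ of them. Links are parallel, and the switch of $(i,j)$ stays in the square of side $2$ centred at $x_{ij}$, where it meets other segments only at its ends. Apart from common endpoints, the only intersections are thus crossings of a wire with a rail. Hence there are $\Oh(\ell N^2)$ intersecting pairs.

\begin{lemma}\label{le:reduction}
For $0\le\gamma<\Lambda$, there is a separating set of weight at most $\Lambda\Delta+\gamma$ if and only if $F$ has a closed walk with $\ell$ edges and weight at most $\gamma$.
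\end{lemma}
\begin{proof}
A closed walk starting at $i$ gives a chain from $(0,4i)$ to $(\Delta,4i)$. Together with track $i$, this chain encloses $a$ but not $b$. Its weight is $\Lambda\Delta$ plus the weight of the walk.

Conversely, let $S'$ be a separating set of weight at most $\Lambda\Delta+\gamma$. For $0<x<\Delta$, the polygonal path through $a,(x,0),(x,9N),b$ avoids the tracks and can meet the blocks only at abscissa $x$. So the projections of the block segments of $S'$ cover $[0,\Delta]$. Their total length is an integer smaller than $\Delta+1$, and therefore they tile this interval. These segments thus form disjoint chains, with one point on $x=0$ and one on $x=\Delta$. The union of $S'$ contains a cycle, which can only be a single chain across all blocks closed by a track. The switches of this chain give the required closed walk.
\end{proof}

\begin{theorem}\label{thm:lower}
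Fix $1\le\alpha\le2$ and $0<\varepsilon\le1/2$. Suppose that weighted \Sep{} with at most $n$ segments and at most $n^\alpha$ intersecting pairs can be solved in $\Oh(n^{1+\alpha/2-\varepsilon})$ time. Then the minimum weight of a cycle in a directed graph with $N$ vertices, at most $E=N^{2/\alpha}$ edges and nonnegative weights can be computed, with high probability, in $\Ot(N^{1-\varepsilon/4}E)$ time.
\end{theorem}
\begin{proof}
Let $L=\lceil N^{\varepsilon/4}\rceil$. For each $\ell\le L$, use Lemma~\ref{le:reduction} to find the minimum weight of a closed walk with $\ell$ edges. With $n=CLE$ for a large constant $C$, each instance has at most $n$ segments and at most $CLN^2\le n^\alpha$ intersecting pairs. Since $E^{\alpha/2}=N$ and $E\ge N$, the total time is
\[
 \Oh\bigl(L\,(LE)^{1+\alpha/2-\varepsilon}\bigr)~=~\Oh\bigl(L^3N^{1-\varepsilon}E\bigr)~=~\Oh\bigl(N^{1-\varepsilon/4}E\bigr).
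\]
Next, sample $\Theta((N/L)\log N)$ random vertices, and find a lightest cycle through each with Dijkstra's algorithm. This takes $\Ot(NE/L)$ time. Return the smallest value found.

Every value is the weight of a closed walk, so none is below the optimum. If an optimal cycle has at most $L$ edges, the first part finds its weight. Otherwise it contains a sampled vertex with high probability.
\end{proof}

\end{document}
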